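\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,parskip,hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\step}[1]{\textbf{Step #1:}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Cournot Games with Homogeneous Goods]{The Convergence Problem for Cournot Games with Homogeneous Goods and Absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the large population limit of closed-loop equilibria in the Cournot game of exhaustible resources, when all $N$ producers sell the same good. The candidate limit is Hotelling's competitive path. If producers react with a lag $\Delta$, where $1/N\ll\Delta\ll1/\log N$, we prove that all approximate Nash equilibria converge to this path if and only if the ratio of reserves to production never rises along it. In general, the piecewise continuous limits are characterized by two explicit inequalities. With no lag, the same results hold for equilibria free of price wars. Price wars, however, sustain profits above the competitive level for every level of noise and every discount rate.
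\end{abstract}

\keywords{mean field games, exhaustible resources, closed-loop equilibria, Hotelling's rule}
\maketitle
\tableofcontents

\section{Introduction}

Harris, Howison and Sircar \cite{HHS} proposed a differential game in which $N$ producers draw down finite reserves of a commodity such as oil. Each chooses a rate of production, the price falls as the average rate rises, and a producer leaves the market once its reserves are gone. For a perfectly competitive industry the outcome has been known since Hotelling \cite{Hot}: the price grows at the rate of interest until the resource is exhausted. Cournot's classical limit theorem suggests that this is what happens when $N$ is large. We determine when that is true for closed-loop equilibria, in which producers observe and react to one another. The classical studies \cite{LS,Loury} concern producers who commit to a schedule in advance.

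A mean field theory of this game has been developed for substitutable goods, where a producer's own rate has an effect of order one on its price \cite{CS,GM,GS}, and for quadratic production costs \cite{CLT}. In particular, Graber and Sircar \cite{GS} solve the master equation for substitutable goods under restrictions on the discount rate and the interaction. They leave the convergence of closed-loop equilibria open. They also set aside the original case of homogeneous goods, because its limiting strategies are of bang-bang type.

Closed-loop convergence has been proved through the master equation \cite{CDLL}, by compactness \cite{Lac,LLF,Dje}, and by estimates on the Nash system \cite{JM}. These results need a fixed compact set of controls or a uniformly convex cost. With homogeneous goods neither is available: the profit is concave in a producer's own rate only at order $1/N$, and rates of order $N$ are affordable. This changes the answer. A short burst of production is visible through the noise, so a cartel can check that its members sell, however many members it has. It cannot check that they abstain.

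We find that a cartel can always enforce a profitable acceleration of extraction. It can enforce restraint only if it reacts in less time than a member needs to sell everything, which is of order $1/N$. Any longer lag therefore leads to Hotelling's path, provided that accelerating extraction is unprofitable, and we identify the demand schedules for which this is so. To our knowledge these are the first results on the convergence problem for the game with homogeneous goods.

As in \cite{Lac,LLF}, we work with equilibria whose regret vanishes as $N\to\infty$. Our convergence theorem covers exact equilibria, including Markov perfect ones, whenever they exist. The equilibria that we construct are approximate. We do not decide whether exact equilibria of the game with no lag have price wars.

Section \ref{sec:model} defines the game, Section \ref{sec:heur} describes its competitive limit, and Section \ref{sec:main} states the results. Section \ref{sec:structure} outlines the proofs.

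\subsection{Description of the model}\label{sec:model}

Let $P$ be the price function, net of any constant marginal cost.

\begin{assumption}\label{as:P}
$P$ is continuous on $[0,\infty)$ and continuously differentiable on $(0,\infty)$, with $P'<0$. Moreover $P(0)=1$, $P(\eta)=0$ for some $\eta>0$, and the revenue $Q\mapsto QP(Q)$ is strictly concave.
\end{assumption}

Up to the normalization $P(0)=1$, this follows from \cite[Assumptions 1.1 and 1.2]{GS}.

\begin{assumption}\label{as:data}
The discount rate $r>0$ and the volatility $\sigma\geq0$ are fixed. The initial reserves $x^1,\dots,x^N$, which may depend on $N$, lie in a fixed interval $[0,L]$, and their mean converges to $R_0>0$. The reaction lag $\Delta=\Delta_N$ either is positive and tends to zero, or is zero for all $N$. In the latter case $\sigma>0$.
\end{assumption}

Both assumptions are in force throughout.

\emph{The game with no lag} ($\Delta=0$). A strategy $q^i$ is a bounded, nonnegative, progressively measurable functional of the path of $\mathbf X=(X^1,\dots,X^N)$, which vanishes from the time $\tau_i$ when $X^i$ hits zero. The bound may depend on the strategy. The reserves satisfy
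\[
\mathrm dX^i_t=-q^i_t\dd t+\sigma\one_{\{t<\tau_i\}}\dd W^i_t,\qquad X^i_0=x^i,
\]
with independent Brownian motions $W^i$. By Girsanov's theorem there is a unique weak solution. Every time $t\geq0$ is called a \emph{date}.

\emph{The game with a lag} ($\Delta>0$). The \emph{dates} are the multiples of $\Delta$. At each date $s$, producer $i$ chooses a constant rate $q^i\in[0,X^i_s/\Delta]$ for the period $[s,s+\Delta)$, as a bounded Borel function of the values of $\mathbf X$ at all dates up to $s$. Its reserves fall at this rate during the period. The noise is booked at the end: $X^i_{s+\Delta}$ is the value at $u=\Delta$ of the process $X^i_s-q^i\Delta+\sigma(W^i_{s+u}-W^i_s)$, absorbed at zero.

In both games we write
\[
Q_t=\frac1N\sum_{i=1}^Nq^i_t,\qquad p_t=P(Q_t),\qquad \bar X_t=\frac1N\sum_{i=1}^NX^i_t,\qquad J^i=\E\int_0^\infty e^{-rt}q^i_tp_t\dd t
\]
for the output, the price, the mean reserves and the profit of producer $i$.

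\begin{definition}
An \emph{equilibrium sequence} consists of a strategy profile for each $N$, such that no producer can raise its profit by more than $\varepsilon_N$ by changing its strategy, where $\varepsilon_N\to0$. It has \emph{no price wars} if, for almost every $t$ and every $\gamma>0$,
\begin{equation}\label{eq:calm}
\lim_{\theta\to0+}\limsup_{N\to\infty}\Prob\Big(\esssup_{t\le s\le t+\theta}Q_s>Q_t+\gamma\Big)=0.
\end{equation}
\end{definition}

Condition \eqref{eq:calm} holds, for example, if the laws of the outputs are tight in $C([0,\infty))$. It does not require the output to become deterministic.

\subsection{Mean field heuristics}\label{sec:heur}

Suppose a producer with reserves $x$ takes a price $p(t)$ as given. Waiting does not change its expected reserves, and it can sell them almost instantly. Its value is therefore $x\sup_te^{-rt}p(t)$, whatever $\sigma$ is. In a mean field equilibrium the discounted price must then be maximal whenever output is positive. This is Hotelling's rule.

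To write it in feedback form, let $\beta(Q)=-QP'(Q)/P(Q)$ be the inverse elasticity. Define the \emph{Hotelling output} $h$ and the \emph{Hotelling price} $\ell$ by
\[
\int_0^{h(R)}\beta(Q)\dd Q=rR,\qquad \ell(R)=P(h(R)),\qquad R\geq0.
\]
Then $h$ increases from $0$ to $\eta$ and $\ell$ decreases from $1$ to $0$. Both are uniformly continuous, and for $R>0$,
\begin{equation}\label{eq:ell}
h'=r/\beta(h),\qquad \ell'=-r\ell/h.
\end{equation}
\emph{Hotelling's path} is $Q^*=h(R^*)$, where $\dot R^*=-h(R^*)$ and $R^*(0)=R_0$. By \eqref{eq:ell}, $e^{-rt}P(Q^*(t))=\ell(R_0)$ until the exhaustion time $T^*=-r^{-1}\log\ell(R_0)$.

\subsection{Statement of the main results}\label{sec:main}

The decisive condition is that the ratio of reserves to production never rises along Hotelling's path:
\begin{equation}\label{eq:H}
R\mapsto R/h(R)\quad\text{is nondecreasing on }(0,R_0].\tag{H}
\end{equation}
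We consider equilibrium sequences in one of two situations:
\begin{enumerate}
\item[(a)] $N\Delta_N\to\infty$;
\item[(b)] $\Delta_N=0$, and the sequence has no price wars.
\end{enumerate}

\begin{theorem}[Convergence]\label{thm:conv}
If \eqref{eq:H} holds, then every equilibrium sequence in situation (a) or (b) satisfies
\[
\E\int_0^\infty|Q_t-Q^*(t)|\dd t\to0,\qquad \frac1N\sum_{i=1}^N\big|J^i-x^i\ell(R_0)\big|\to0.
\]
\end{theorem}

Situation (a) imposes nothing on the equilibria. It includes $\sigma=0$, where every deviation is observed exactly.

A \emph{path} is a bounded function $Q(\cdot)\geq0$ on $[0,\infty)$ with $\int_0^\infty Q\le R_0$, which is right-continuous, has left limits, and has finitely many jumps in each bounded interval. It is the \emph{limit} of a sequence of profiles if $\E\int_0^\infty e^{-rt}|Q_t-Q(t)|\dd t\to0$. For a path we set
\[
R(t)=R_0-\int_0^tQ(s)\dd s,\qquad \Pi(t)=\int_t^\infty e^{-rs}Q(s)P(Q(s))\dd s.
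\]
The path is \emph{sustainable} if
\begin{equation}\label{eq:sust}
\Pi(t)\geq e^{-rt}R(t)\max\big\{P(Q(t)),\ \ell(R(t))\big\}\qquad\forall t\geq0.
\end{equation}

\begin{theorem}[The set of limits]\label{thm:limits}\leavevmode
\begin{enumerate}
\item In situation (a) or (b), any path that is the limit of an equilibrium sequence is sustainable.
\item If $\Delta_N\log N\to0$, in particular if $\Delta_N=0$, then every sustainable path is the limit of an equilibrium sequence with no price wars.
\item Hotelling's path is the only sustainable path if and only if \eqref{eq:H} holds. Otherwise there is a sustainable path with $\Pi(0)>R_0\ell(R_0)$.
\end{enumerate}
\end{theorem}

Thus, when $1/N\ll\Delta_N\ll1/\log N$, condition \eqref{eq:H} is necessary and sufficient for all equilibrium sequences to converge to Hotelling's path. The last theorem shows that the restriction in (b) cannot be removed, even for linear demand.

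\begin{theorem}[Price wars]\label{thm:wars}
Let $\Delta_N=0$, and suppose that $P\in C^1([0,\infty))$ with $P'(0)<0$. For all $\sigma,r,R_0>0$ there is an equilibrium sequence, with nonnegative prices, such that
\[
\liminf_{N\to\infty}\frac1N\sum_{i=1}^NJ^i>R_0\ell(R_0).
\]
In particular, no subsequence converges to Hotelling's path.
\end{theorem}

\begin{remark}
Since $rR/h(R)$ is the mean of $\beta$ over $[0,h(R)]$, condition \eqref{eq:H} holds for all $R_0$ if $\beta$ is nondecreasing (Marshall's second law of demand). This covers linear demand and the constant prudence schedules $P(Q)=1-Q^{1-\rho}$, $\rho<1$.

It can fail under Assumption \ref{as:P}. Take $P(Q)=\frac{2+Q}{2+2Q}-\epsilon Q$. For $\epsilon=0$ we have $\int_0^{10}\beta=\log\frac{36}{11}>1>10\beta(10)$. Hence \eqref{eq:H} fails if $\epsilon>0$ is small and $h(R_0)>10$.
\end{remark}

\subsection{Structure of the proof}\label{sec:structure}

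After the preliminaries of Section \ref{sec:prelim}, we proceed as follows.
\begin{enumerate}
\item In Section \ref{sec:lower} we derive the two inequalities in \eqref{eq:sust} from two deviations: selling out at once, and waiting for the Hotelling price.
\item In Section \ref{sec:conv} we show that, under \eqref{eq:H}, a weighted excess profit is asymptotically a submartingale with zero terminal value. This gives Theorem \ref{thm:conv}.
\item In Section \ref{sec:rot} we implement sustainable paths by having producers sell in rotation, and prove Theorem \ref{thm:limits}.
\item In Section \ref{sec:wars} we prove Theorem \ref{thm:wars}. The cartel forms near the end of the resource's life, when too little time remains for the noise to hide much.
\end{enumerate}

Several ideas come from earlier work. Averaging Girsanov densities over the deviating player is due to Lacker \cite{Lac}. Trigger strategies in large repeated markets were studied by Green \cite{Green} and Lambson \cite{Lam}, and in ergodic mean field games by Cardaliaguet and Rainer \cite{CR}. Price wars as a means of enforcement go back to Green and Porter \cite{GP}. The accounts in Section \ref{sec:wars} follow the promised value method of \cite{DS,San}. Stiglitz \cite{Sti} observed that the variation of elasticity decides whether a monopolist extracts faster or slower than a competitive industry.

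\section{Preliminaries}\label{sec:prelim}

\subsection{Estimates on the reserves}

Let $\fl t$ be the last date not after $t$, and let $\F_t$ be generated by the values of $\mathbf X$ at dates up to $t$. Under any profile,
\begin{equation}\label{eq:budget}
X^i_t+\int_0^tq^i_s\dd s=x^i+M^i_t,\qquad M^i_t=\sigma\int_0^{\fl t}I^i_s\dd W^i_s,
\end{equation}
where $I^i$ takes values in $\{0,1\}$. The $M^i$ are orthogonal martingales. Since $X^i\geq0$, every bounded stopping time $\tau$ satisfies
\begin{equation}\label{eq:total}
\E\Big[\int_\tau^\infty q^i_s\dd s\,\Big|\,\F_\tau\Big]\le X^i_\tau,\qquad \E X^i_\tau\le L.
\end{equation}
Also by \eqref{eq:budget}, the variables $\sup_{t\le T}X^i_t$ and $\int_0^\infty e^{-rt}q^i_t\dd t$ are bounded in $L^2$, uniformly over $N$ and all profiles. Events of vanishing probability therefore contribute at most $o(1)$ to a profit. If prices are bounded below, they also contribute at least $-o(1)$.

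For fixed $T$, let $\Omega_N$ be the event that
\[
\sup_{t\le T}\max_i|M^i_t|\le\log N,\qquad \sup_{t\le T}\Big|\frac1N\sum_iM^i_t\Big|\le N^{-1/3}.
\]
By the exponential martingale inequality, $\Prob(\Omega_N)\to1$ uniformly over profiles. On $\Omega_N$, each producer's reserves and cumulative production are at most $L+\log N$ up to time $T$.

\subsection{Continuation profits}

Define
\[
Y^i_t=\E\Big[\int_t^\infty e^{-rs}q^i_sp_s\dd s\,\Big|\,\F_t\Big],\qquad Y_t=\frac1N\sum_iY^i_t.
\]
By \eqref{eq:total}, and because the revenue is bounded above,
\begin{equation}\label{eq:Ybounds}
Y_{\fl t}-C\Delta\le Y_t\le e^{-rt}\bar X_t.
\end{equation}
In an equilibrium sequence $J^i\geq-\varepsilon_N$, so $\E\int_0^\infty e^{-rt}|Q_tp_t|\dd t\le C$ and $\E|Y_t|\le C$.

Suppose that producer $i$ can secure the conditional profit $\tilde Y^i$ by changing its strategy from date $s$ on. It may do so only on the event $\{\tilde Y^i>Y^i_s\}\in\F_s$. Hence
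\begin{equation}\label{eq:regret}
\E(\tilde Y^i-Y^i_s)^+\le\varepsilon_N.
\end{equation}

\subsection{The competitive rule}

Let $b_N=N^{-1/2}+\eta\Delta_N$. A producer follows the \emph{competitive rule} if at each date $s$ it chooses the rate
\[
q^j=\frac{h(\bar X_s)}{\max\{\bar X_s,b_N\}}\,X^j_s.
\]
This rate is feasible and at most $N\eta$. If all follow the rule, then $Q_s\le h(\bar X_s)<\eta$, so prices are positive.

\begin{lemma}\label{lem:punish}
Fix $T$, and let $\zeta\le T$ be a stopping time with values in the set of dates. If all rivals of $i$ follow the competitive rule from $\zeta$ on, then, whatever $i$ does,
\[
\E\int_\zeta^\infty e^{-rt}q^i_tp_t\dd t\le\E\big[e^{-r\zeta}\ell(\bar X_\zeta)X^i_\zeta\big]+o(1).
\]
\end{lemma}

\begin{proof}
See Appendix \ref{ap}.
\end{proof}

\subsection{Remark on constants}

Constants $C$ never depend on $N$, on the producer $i$, or on the deviation considered. Terms $o(1)$ tend to zero as $N\to\infty$ with all other parameters fixed, uniformly in $i$ and in the deviation. ``With high probability'' means with probability $1-o(1)$.

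\section{Lower bounds on equilibrium profits}\label{sec:lower}

In this section we fix an equilibrium sequence. The first lemma says that no coalition of rivals can deny a producer the Hotelling price.

\begin{lemma}[Waiting]\label{lem:wait}
Fix $t\geq0$, let $s=\fl t$, and suppose that $\bar X_s$ converges in probability to a constant $R$. Then
\[
\E Y^i_s\geq e^{-rt}\ell(R)\,\E X^i_s-o(1).
\]
\end{lemma}

\begin{proof}
Fix $\gamma>0$. Let $z$ be the Hotelling output path that starts at time $s$ with reserves $R+\gamma$, and let $\mathcal I=[s,s']$ be the interval over which it exhausts them. Then $z$ is decreasing, $z\le\eta$, and $\int_{\mathcal I}z=R+\gamma$.

The rivals' output $Q^{-i}_u=\frac1N\sum_{j\neq i}q^j_u$ is a function of the observed history. So producer $i$ may deviate as follows from date $s$ on. At each date $u\in\mathcal I$ with $Q^{-i}_u\le z(u)$, it chooses the rate $\sqrt N$, or sells all it has if this rate is infeasible. At all other dates it produces nothing. Every unit it sells earns a discounted price of at least $e^{-rt}\ell(R+\gamma)-o(1)$.

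Under this deviation, let $\mathcal T=\{u\in\mathcal I:Q^{-i}_u\le z(\fl u)\}$. With high probability, \eqref{eq:budget} gives
\[
R+\gamma-\eta|\mathcal T|\le\int_{\mathcal I}Q^{-i}_u\dd u\le R+\frac\gamma2,
\]
so $|\mathcal T|\geq\gamma/(2\eta)$. On $\Omega_N$ the deviator cannot produce as much as $\sqrt N\gamma/(2\eta)$. Hence it is exhausted by time $s'+\Delta$ with high probability, and its expected sales after $s$ are $\E X^i_s-o(1)$. Apply \eqref{eq:regret} and let $\gamma\to0$.
\end{proof}

\begin{lemma}[Selling out]\label{lem:sell}
In situation (a) or (b), for almost every $t$,
\begin{equation}\label{eq:sell}
\E\big(e^{-rt}\bar X_t\,p_t^+-Y_t\big)^+\to0.
\end{equation}
\end{lemma}

\begin{proof}
\step1 \emph{Situation (a).} Let $s=\fl t$. Producer $i$ can sell $y=\min\{X^i_s,\sqrt{N\Delta}\}$ during $[s,s+\Delta)$ and nothing afterwards. The price in that period is then at least $P(Q_t+(N\Delta)^{-1/2})$. It can also stop producing altogether. So it can secure
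\[
e^{-r(s+\Delta)}\,y\,P^+\big(Q_t+(N\Delta)^{-1/2}\big).
\]
The function $P^+$ is uniformly continuous, and $\E(X^i_s-y)\to0$. By \eqref{eq:regret}, $\E(e^{-rt}X^i_sp_t^+-Y^i_s)^+\to0$. Average over $i$, and use $\bar X_t\le\bar X_s$ and \eqref{eq:Ybounds}.

\step2 \emph{Situation (b).} Take $t$ satisfying \eqref{eq:calm}, and fix $\gamma,\theta,K>0$. Here $q^i_s$ and $Q_s$ denote the equilibrium functionals evaluated on the observed path. Let $B$ be the event in \eqref{eq:calm}. Consider the deviation in which $i$ produces at the rate
\[
(q^i_s+K)\one_{\{Q_s\le Q_t+\gamma\}}
\]
for $s\in[t,t+\theta]$, as long as it has reserves, and nothing later. Denote the resulting law by $\Prob^i$.

If $N\geq K/\gamma$, every unit is sold at a price of at least $P(Q_t+2\gamma)$. Let $c=e^{-r(t+\theta)}P^+(Q_t+2\gamma)$. By using this deviation when $c>0$, and producing nothing otherwise, $i$ secures $c\,(X^i_t-\E^i[X^i_{t+\theta}|\F_t])$. Off $B$ we have $X^i_{t+\theta}\le(L+M^i_{t+\theta}-K\theta)^+$, $\Prob^i$-almost surely. Therefore
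\begin{equation}\label{eq:sell2}
\E(cX^i_t-Y^i_t)^+\le\varepsilon_N+\E^iX^i_{t+\theta}\le\varepsilon_N+\frac C{K\theta}+C\,\Prob^i(B)^{1/2},
\end{equation}
with $C$ independent of $K$ and of $\theta\le1$.

Off $B$, the Girsanov density of $\Prob^i$ on $\F_{t+\theta}$ coincides with
\[
D^i=\exp\Big(-\frac K\sigma\int_t^{t+\theta}I^i_s\dd W^i_s-\frac{K^2}{2\sigma^2}\int_t^{t+\theta}I^i_s\dd s\Big).
\]
The variables $D^i-1$ are orthogonal, and $\E(D^i)^2\le e^{K^2\theta/\sigma^2}$. Hence
\[
\frac1N\sum_i\Prob^i(B^c)=\E\Big[\one_{B^c}\frac1N\sum_iD^i\Big]\geq\Prob(B^c)-o(1).
\]
Average \eqref{eq:sell2} over $i$. Then let $N\to\infty$, $K\to\infty$, $\theta\to0$ and $\gamma\to0$, in this order.
\end{proof}

\section{Convergence to Hotelling's path}\label{sec:conv}

Let $V(R)=R\ell(R)$ be the competitive profit of the industry. For $R>0$ define
\begin{equation}\label{eq:Psi}
\Psi(R,Q)=rV(R)+QV'(R)-QP(Q)=rV(R)\Big(1-\frac Q{h(R)}\Big)+Q\big(\ell(R)-P(Q)\big).
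\end{equation}
The second equality uses \eqref{eq:ell}. This is the rate at which the industry loses by producing $Q$ now and behaving competitively afterwards.

\begin{lemma}\label{lem:Psi}
The function $\Psi(R,\cdot)$ is strictly convex and vanishes at $h(R)$. Its derivative there has the same sign as the derivative of $R/h(R)$.
\end{lemma}

\begin{proof}
The first two claims follow from \eqref{eq:Psi}. For the third, \eqref{eq:ell} gives
\[
\partial_Q\Psi(R,h)=\ell\Big(\beta(h)-\frac{rR}h\Big),\qquad \Big(\frac Rh\Big)'=\frac1{h\beta(h)}\Big(\beta(h)-\frac{rR}h\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Define
\[
\Psi_*(R,Q)=\begin{cases}\Psi(R,Q)&\text{if }Q\geq h(R),\\ rV(R)\big(1-Q/h(R)\big)&\text{if }Q<h(R).\end{cases}
\]
By \eqref{eq:H} and Lemma \ref{lem:Psi}, $\Psi_*\geq0$ for $R\le R_0$. By strict convexity and compactness, for all $b,\gamma>0$ there is $c>0$ such that
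\begin{equation}\label{eq:coercive}
\Psi_*(R,Q)\geq c\big(|Q-h(R)|-\gamma\big)\qquad\forall R\in[b,R_0],\ Q\geq0.
\end{equation}

\step1 \emph{An identity for the excess profit.} Let $S_t=R_0-\int_0^tQ_s\dd s$. By \eqref{eq:budget}, $\E\sup_{t\le T}|\bar X_t-S_t|\to0$ for every $T$. Fix $b\in(0,R_0)$ and $T>0$, and let $\tau=\min\{T,\inf\{t:S_t=b\}\}$. For $t\le\tau$ set
\[
G_t=Y_t-e^{-rt}V(S_t),\qquad \lambda_t=\frac{Q_t}{S_t}\one_{\{Q_t<h(S_t)\}},\qquad \Gamma_t=\exp\int_0^t\lambda_s\dd s.
\]
Then $\lambda$ is bounded and $1\le\Gamma_t\le R_0/S_t$. The process $G_t-\int_0^te^{-rs}\Psi(S_s,Q_s)\dd s$, stopped at $\tau$, is a martingale. Moreover
\[
\Psi(S_t,Q_t)=\Psi_*(S_t,Q_t)-\lambda_tS_t\big(p_t-\ell(S_t)\big).
\]
Integration by parts therefore gives
\begin{equation}\label{eq:identity}
\E[\Gamma_\tau G_\tau]=G_0+\E\int_0^\tau\Gamma_t\Big(e^{-rt}\Psi_*(S_t,Q_t)+\lambda_t\big(Y_t-e^{-rt}S_tp_t\big)\Big)\dd t.
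\end{equation}

\step2 \emph{Passing to the limit.} We have $p_t\in(0,1]$ whenever $\lambda_t\neq0$. By Lemma \ref{lem:sell} and dominated convergence, the term containing $\lambda_t$ in \eqref{eq:identity} is at least $-o(1)$. By \eqref{eq:Ybounds},
\[
\E[\Gamma_\tau G_\tau]\le R_0\,\E\big[e^{-r\tau}(1-\ell(S_\tau))\big]+o(1)\le R_0\max\{e^{-rT},1-\ell(b)\}+o(1).
\]
It follows that
\[
\limsup_{N\to\infty}\Big(G_0+\E\int_0^\tau e^{-rt}\Psi_*(S_t,Q_t)\dd t\Big)\le R_0\max\{e^{-rT},1-\ell(b)\}.
\]
As $b\downarrow0$ and $T\uparrow\infty$, the left side increases and the right side tends to zero. So the left side is nonpositive for all $b$ and $T$.

Lemma \ref{lem:wait} with $t=0$ gives $J^i\geq x^i\ell(R_0)-o(1)$, and hence $G_0\geq-o(1)$. We conclude that $G_0\to0$, which proves the assertion about profits. The integral also tends to zero. By \eqref{eq:coercive},
\begin{equation}\label{eq:Qh}
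\E\int_0^\tau|Q_t-h(S_t)|\dd t\to0.
\end{equation}

\step3 \emph{Convergence of the output.} Take $T=T^*$. Since $h$ is increasing,
\[
\frac{\mathrm d}{\mathrm dt}|S_t-R^*(t)|\le|Q_t-h(S_t)|.
\]
Together with \eqref{eq:Qh}, this gives $\E\sup_{t\le\tau}|S_t-R^*(t)|\to0$, and then $\E\int_0^\tau|Q_t-Q^*(t)|\dd t\to0$. At time $\tau$, either $S_\tau=b$ or $R^*(\tau)=0$. Hence, by \eqref{eq:total},
\[
\E\int_\tau^\infty\big(Q_t+Q^*(t)\big)\dd t\le\E\big[\bar X_\tau+R^*(\tau)\big]\le2b+o(1).
\]
Let $b\to0$.
\end{proof}

\section{The set of limits}\label{sec:rot}

\subsection{Selling in rotation}

\begin{proposition}\label{pr:rot}
If $\Delta_N\log N\to0$, then every sustainable path is the limit of an equilibrium sequence with no price wars.
\end{proposition}

\begin{proof}
\step1 \emph{The partition.} Let $T_Q\in(0,\infty]$ be the first time at which $R(t)=0$. Fix $\gamma>0$, and choose $T<T_Q$ with $T\geq\min\{T_Q-\gamma,1/\gamma\}$ and $e^{-rT}R(T)\le\gamma$. On $[0,T]$ let $A=\Pi/R$. By \eqref{eq:sust},
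\[
A'=\frac QR\big(A-e^{-rt}P(Q)\big)\geq0.
\]
Take a partition $0=t_0<\dots<t_n=T$ that contains the jumps of $Q(\cdot)$ in $[0,T]$. Write $A_j=A(t_j)$ and $\kappa_j=1-R(t_{j+1})/R(t_j)<1$. On $[t_j,t_{j+1})$, let $\bar Q_j$ be the mean of $Q(\cdot)$, and let $c_j$ be the $Q$-weighted mean of $e^{-rt}P(Q(t))$. If $Q(\cdot)$ vanishes on this interval, set $c_j=e^{-rt_j}$.

Then $c_j\le A_{j+1}$ and $A_j=\kappa_jc_j+(1-\kappa_j)A_{j+1}$. Consequently
\begin{equation}\label{eq:Arec}
c_j\le A_j\le A_{j+1},\qquad (1-\kappa_j)(A_{j+1}-A_j)=\kappa_j(A_j-c_j).
\end{equation}
By \eqref{eq:sust}, we can take the partition so fine that on $[t_j,t_{j+1})$,
\begin{equation}\label{eq:fine}
|Q(t)-\bar Q_j|\le\gamma,\qquad |e^{-rt}P(\bar Q_j)-c_j|\le\gamma,\qquad e^{-rt_j}\ell(R(t_{j+1}))\le A_j+\gamma.
\end{equation}

\step2 \emph{The strategies.} Let $m$ be the integer part of $\min\{\sqrt N,\sqrt{\log N/\Delta}\}$, or of $\sqrt N$ if $\Delta=0$. Let $\delta=(\log N/m)^{1/4}$. Then $m\Delta\to0$ and $\delta\to0$.

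List the producers in decreasing order of $x^i$ and deal them cyclically into $m$ groups. The total reserves of two groups differ by at most $L$. Call $\frac mN\sum_{i\in\mathcal G}X^i$ the \emph{level} of a group $\mathcal G$. All levels start at $R_0+o(1)$.

\emph{Round} $j$ is the interval $[\fl{t_j},\fl{t_{j+1}})$. Divide it, at dates, into $m$ \emph{slots} of length $(1+o(1))(t_{j+1}-t_j)/m$, one for each group. In its slot $[s,s')$, producer $i$ produces at the rate $\kappa_jX^i_s/(s'-s)$, as far as its reserves allow. Outside its slots it produces nothing. It \emph{passes the test} at $s'$ if
\[
X^i_{s'}\le(1-\kappa_j)X^i_s+\delta.
\]
An alarm sounds if a producer fails a test. It also sounds at the start of a slot if the output prescribed for that slot exceeds $1+\sup Q(\cdot)$. Let $\zeta$ be the time of the first alarm, or the end of the last round if there is none. From $\zeta$ on, all follow the competitive rule. These strategies are bounded, and if all follow them, the output is bounded uniformly in $N$.

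\step3 \emph{The output before $\zeta$.} Suppose that at most one producer deviates. Add two requirements to $\Omega_N$: each $M^i$ oscillates by at most $\delta$ on each closed slot, and $\frac mN|\sum_{i\in\mathcal G}M^i_t|\le\delta$ for every group and all $t\le T$. The exponential martingale inequality shows that $\Omega_N$ still has high probability, since both $\delta^2m$ and $\delta^2N/m$ are much larger than $\log N$. We argue on $\Omega_N$.

A complying producer always passes its test. It delivers its full quota $\kappa_jX^i_s$ unless it runs out, and in that case $(1-\kappa_j)X^i_s\le\delta$, so its quota is $O(\delta)$. The deviator changes its group's level, and the prescribed output, by $O(m\log N/N)$.

By induction on $j$, each group therefore enters its slot in round $j$ with level $R(t_j)+o(1)$ and leaves it with level $R(t_{j+1})+o(1)$. Thus the complying producers supply $\bar Q_j+o(1)$ throughout round $j$, up to time $\zeta$. Only a failed test of the deviator can sound the alarm. By \eqref{eq:fine}, for large $N$,
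\begin{equation}\label{eq:prices}
e^{-rt}p_t\le c_j+2\gamma\quad\text{in round $j$ before }\zeta,\qquad e^{-r\zeta}\ell(\bar X_\zeta)\le A_j+2\gamma\quad\text{if $\zeta$ ends a slot of round }j.
\end{equation}

\step4 \emph{Deviations.} Let $i$ deviate. Set $a_t=A_k$, where $k$ is the number of tests that $i$ has passed by time $t$, and set $c(t)=c_j$ in round $j$. By \eqref{eq:Arec}, $a_t\geq c(t)$ for $t<\zeta$. We have
\[
a_\zeta X^i_\zeta+\int_0^\zeta a_tq^i_t\dd t=A_0x^i+\int_0^\zeta a_{t-}\dd M^i_t+\sum_j(A_{j+1}-A_j)X^i_{s'},
\]
where the sum runs over the slots $[s,s')$ whose test $i$ has passed. On $\Omega_N$, it has sold at least $\kappa_jX^i_s-2\delta$ in such a slot. By \eqref{eq:Arec},
\[
(A_{j+1}-A_j)X^i_{s'}\le\kappa_j(A_j-c_j)X^i_s+C\delta\le\int_s^{s'}(a_t-c_j)q^i_t\dd t+C\delta.
\]
Taking expectations, we obtain
\[
\E\Big[\int_0^\zeta c(t)q^i_t\dd t+a_\zeta X^i_\zeta\Big]\le A_0x^i+o(1).
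\]
By \eqref{eq:prices}, \eqref{eq:total} and Lemma \ref{lem:punish}, the deviator's profit is at most $A_0x^i+4L\gamma+o(1)$.

\step5 \emph{Conclusion.} If all comply, then with high probability there is no alarm and $|e^{-rt}p_t-c_j|\le2\gamma$ in round $j$. By induction, the expected sales of producer $i$ in round $j$ are $x^i(R(t_j)-R(t_{j+1}))/R_0+o(1)$. Prices after $\zeta$ are positive, and $\Pi(T)\le\gamma$. Hence
\[
J^i\geq x^i\,\frac{\Pi(0)-\Pi(T)}{R_0}-2L\gamma-o(1)\geq A_0x^i-\Big(2+\frac1{R_0}\Big)L\gamma-o(1).
\]
So the regret is at most $(6+1/R_0)L\gamma+o(1)$.

With high probability, $|Q_t-Q(t)|\le2\gamma$ before time $\fl T$, except within $o(1)$ of a jump of $Q(\cdot)$. After that time, $Q_t\le h(R(T))+o(1)$ on bounded intervals, and $\E\int_T^\infty e^{-rt}(Q_t+Q(t))\dd t\le2\gamma+o(1)$.

Now let $\gamma=\gamma_N\to0$ slowly enough. We obtain an equilibrium sequence whose limit is $Q(\cdot)$. Its output converges in probability, uniformly on compact sets that avoid $T_Q$ and the jumps of $Q(\cdot)$. This implies \eqref{eq:calm}.
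\end{proof}

\subsection{Proof of Theorem \ref{thm:limits}}

(1) Let the path $Q(\cdot)$ be the limit of an equilibrium sequence. For every $t$, both $\bar X_t$ and $\bar X_{\fl t}$ converge to $R(t)$ in $L^1$. Since the revenue is continuous and bounded above, $\limsup\E Y_t\le\Pi(t)$. Lemma \ref{lem:wait} and \eqref{eq:Ybounds} give $\Pi(t)\geq e^{-rt}R(t)\ell(R(t))$.

Along a subsequence, $Q_t\to Q(t)$ in probability for almost every $t$. So Lemma \ref{lem:sell} gives $\Pi(t)\geq e^{-rt}R(t)P(Q(t))$ for almost every $t$, and then for all $t$ by right-continuity.

(2) This is Proposition \ref{pr:rot}.

(3) Hotelling's path satisfies \eqref{eq:sust} with equality. If \eqref{eq:H} holds, apply Proposition \ref{pr:rot} and Theorem \ref{thm:conv} with $\Delta_N=N^{-1/2}$. They show that every sustainable path equals $Q^*$.

If \eqref{eq:H} fails, Lemma \ref{lem:Psi} gives $0<R'<R''<R_0$ and $\theta>0$ such that $\Psi(R,h(R)+\theta)<0$ on $[R',R'']$. Consider the path generated by the feedback
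\[
Q=h(R)+\theta\one_{(R',R'']}(R).
\]
The function $\Pi(t)-e^{-rt}V(R(t))$ has derivative $e^{-rt}\Psi(R(t),Q(t))\le0$, and it vanishes at the exhaustion time. It is therefore nonnegative, and positive at $t=0$. Since also $P(Q(t))\le\ell(R(t))$, the path is sustainable. \qed

\begin{remark}[The scale $1/N$ in (a) is sharp]
Let $\sigma=0$ and $N\Delta_N\to0$. Since $R/h(R)\to0$ as $R\to0$, this ratio has a positive derivative somewhere in $(0,R_0)$. The construction above, with a small $\theta<0$, then gives a path different from $Q^*$ with $\Pi(t)\geq e^{-rt}V(R(t))$.

Prescribe $X^i_t=x^iR(t)/R_0$ at all dates, and switch to the competitive rule after any discrepancy. A deviator earns at most $CN\Delta_N$ in the period of its first deviation. By Lemma \ref{lem:punish}, it earns at most its prescribed continuation profit plus $o(1)$ afterwards. So this is an equilibrium sequence that does not converge to $Q^*$.
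\end{remark}

\section{Price wars}\label{sec:wars}

We now prove Theorem \ref{thm:wars}. Each producer is promised a price for its reserves. The promise is lowered when its reserves fall, which removes the gain from secret sales. If the promise drops too far, the producer is made to sell out at once, and this causes a brief fall in the price. Such episodes affect only a small share of the reserves, because the cartel operates when little time is left.

Let $\alpha=-P'(0)$, so that
\begin{equation}\label{eq:asym}
h(R)^2\sim2rR/\alpha\qquad\text{as }R\to0.
\end{equation}
We use a small parameter $\mu>0$ and a large integer $K$, and we set $g_1=\mu^{5/8}$ and $\nu=\mu^{1/16}$.

\subsection{The strategies}

\emph{Accounts.} Each producer with positive reserves has a \emph{promised price} $a^i_t$, in time-zero money, and an account $U^i=a^iX^i$. The account evolves by $\mathrm dU^i=Z^i\dd X^i$, with a piecewise constant \emph{slope} $Z^i$. While the slope is constant,
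\begin{equation}\label{eq:promise}
a^i_t-a^i_s=(Z^i-a^i_s)\,\frac{X^i_t-X^i_s}{X^i_t}.
\end{equation}

\emph{The queue.} At some time each producer may join a queue, where it stays until it is exhausted. In the queue its slope is $Z^i=a^i$, so its promised price is frozen. The queued producer with the lowest promised price is \emph{served}, with ties broken by index. It produces at the rate $Nz_t$, where
\[
P(z_t)=\min\{e^{rt}a^i,1\}.
\]
Nobody else produces. We set $z_t=0$ when the queue is empty, and define
\[
S_t=R_0-\int_0^tz_s\dd s,\qquad \Lambda_t=e^{-rt}\ell(S_t).
\]
By \eqref{eq:ell},
\begin{equation}\label{eq:Lambda}
\dot\Lambda_t=-r\Lambda_t\,\frac{h(S_t)-z_t}{h(S_t)}.
\end{equation}
So $\Lambda$ is nonincreasing as long as all promised prices are at least $\Lambda$.

\emph{Round $0$.} The \emph{members} are the producers with the largest initial reserves, just enough of them to hold $N\mu$ in total. For large $N$ there are at most $2N\mu/R_0$ members. They have $a^i=Z^i=\Lambda_0+g_1$. All other producers with positive reserves join the queue at time zero with $a^i=\Lambda_0$. The round ends at the time $t_1$ when the queue is empty. During this round $S=R^*$ and $\Lambda_t=\Lambda_0$.

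\emph{Round $k=1,\dots,K$.} This round starts at time $t_k$, with an empty queue and with
\begin{equation}\label{eq:band}
|a^i-\Lambda_{t_k}-g_k|\le2\nu g_k
\end{equation}
for all remaining producers. Set $a_k^+=\Lambda_{t_k}+3g_k$ and $a_k^-=\Lambda_{t_k}+g_k/2$.
\begin{itemize}
\item Each remaining producer first takes part in a \emph{draw}. Its slope is $N$ until its promised price reaches $a_k^+$ or $a_k^-$.
\item If it reaches $a_k^+$, it is a \emph{winner} and joins the queue.
\item If it reaches $a_k^-$, it \emph{waits}, with slope $e^{-rt_k}$.
\item A waiting producer is \emph{called}, and joins the queue, if $|a^i-a_k^-|$ reaches $\nu g_k$.
\end{itemize}
The round ends at the first time $t_{k+1}$ when all draws are decided and the queue is empty. We then set $g_{k+1}=a_k^--\Lambda_{t_{k+1}}$.

Let $\nu<1/4$. Throughout the round all promised prices exceed $\Lambda_{t_k}$, so $\Lambda$ is nonincreasing. Hence $g_{k+1}\geq g_k/2$, and \eqref{eq:band} holds for the next round. Whatever the producers do, $a^i_t\geq\Lambda_t$, and the promised prices are bounded by a constant depending on $K$.

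\emph{Termination.} Let $w_t=e^{-rt}z_t|P'(z_t)|$, and define the backlog of producer $i$ by
\[
B^i_t=\int_0^t\one_{\{i\text{ is served}\}}\,w_s\,(\mathrm dX^i_s+Nz_s\dd s).
\]
All profiles induce equivalent laws on each $\F_T$, so $B^i$ can be fixed as a functional of the observed path. From the first time $\zeta$ at which one of the following occurs, all producers follow the competitive rule:
\begin{enumerate}
\item[(i)] round $K$ ends;
\item[(ii)] $t=T^*+1$, or $S_t=2^{-K-1}\mu$;
\item[(iii)] $|\bar X_t-S_t|\geq|\bar X_0-R_0|+N^{-1/4}$;
\item[(iv)] $B^i_t\geq N^{-1/4}$ for some $i$.
\end{enumerate}

\subsection{Estimates on deviations}

\begin{lemma}\label{lem:dev}
If its rivals comply, producer $i$ earns at most $U^i_0+o(1)$.
\end{lemma}

\begin{proof}
Suppose that $t<\zeta$ and that $i$ is not served. Then $e^{-rt}p_t\le Z^i_t$. Indeed, if $i$ is in the queue, or is a member in round $0$, then a rival with no higher promised price is being served. In all other cases $Z^i_t\geq e^{-rt}$.

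If $i$ is served, then its rivals produce nothing, and concavity of the revenue gives
\[
e^{-rt}q^i_tP(q^i_t/N)\le a^i_tq^i_t+w_t(Nz_t-q^i_t).
\]
Since the slopes and $w$ are bounded, the expected profit before $\zeta$ is at most
\[
\E\int_0^\zeta Z^i_tq^i_t\dd t+\E B^i_\zeta\le U^i_0-\E U^i_\zeta+N^{-1/4}.
\]
By (iii), $e^{-r\zeta}\ell(\bar X_\zeta)\le\Lambda_\zeta+o(1)$. Also $\Lambda_\zeta X^i_\zeta\le U^i_\zeta$. By Lemma \ref{lem:punish}, the profit after $\zeta$ is at most $\E U^i_\zeta+o(1)$.
\end{proof}

\subsection{Estimates on the prescribed play}

\begin{lemma}\label{lem:play}
Let $\mu$ be small enough, independently of $K$, and suppose that all comply. Then with high probability $\zeta$ is the end of round $K$, and $a^i_\zeta\le1$ for all remaining producers. Moreover $\Prob(X^i_\zeta>0)\le(5/6)^K+o(1)$ for each $i$.
\end{lemma}

\begin{proof}
All statements hold with high probability. Here $C$ does not depend on $\mu$, $k$ or $K$, and $\omega$ denotes a quantity that tends to zero with $\mu$, uniformly in $k$ and $K$.

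\step1 \emph{The induction.} Event (iii) does not occur on $\Omega_N$. Next, $B^i$ is a martingale whose quadratic variation is at most $C$ times the time for which $i$ has been served. As long as $z_t\geq\frac12h(S_t)$ whenever someone is served, that time is $O(\log N/N)$. The exponential martingale inequality then excludes (iv). We will verify this bound on $z_t$, and exclude (ii), as we go.

Let $R_k=S_{t_k}$, and let $Nn_k$ be the number of producers remaining at $t_k$. Set $s_k=R_k/h(R_k)\le C\sqrt{R_k}$. We prove by induction that $t_k\le T^*+\sum_{j=1}^{k-1}s_j$ and that
\begin{equation}\label{eq:ind}
\frac\mu2\Big(\frac34\Big)^{k-1}\le R_k\le2\mu\Big(\frac56\Big)^{k-1},\qquad g_k\le2\mu^{1/8}R_k^{1/2},\qquad n_k\le\nu^{3/2}g_kR_k^{1/4}.
\end{equation}
These bounds give $\sum s_j\le C\sqrt\mu$, so they exclude (ii). Both $R_k$ and $g_k$ are bounded below independently of $N$, which allows us to absorb errors $o(1)$.

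In round $0$ we have $z=h(S)$, and the members hold $N(\mu+o(1))$ throughout. So this round ends before $T^*$, with $R_1=\mu+o(1)$. Since $n_1\le2\mu/R_0$ and $\nu^{3/2}g_1\mu^{1/4}=\mu^{31/32}$, the bounds \eqref{eq:ind} hold for $k=1$.

Now assume \eqref{eq:ind} for some $k$. Until we know that the round ends by time $t_k+s_k$, we consider only the part of it that lies in $[t_k,t_k+s_k]$.

\step2 \emph{The draws.} By \eqref{eq:promise}, the draw of producer $i$ is decided when the Brownian motion $X^i$ leaves an interval of length $O(\log N/N)$. So all draws are decided within time $N^{-1/2}$. Given $\F_{t_k}$, they are independent, and by \eqref{eq:band} the probability of winning is
\[
\frac{a^i_{t_k}-a_k^-}{a_k^+-a_k^-}\cdot\frac{N-a_k^+}{N-a^i_{t_k}}=\frac15+\omega.
\]
By Chebyshev's inequality, the producers that do not win held $N(\frac45+\omega)R_k$ at time $t_k$, and
\begin{equation}\label{eq:nk}
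n_{k+1}\le\Big(\frac45+\omega\Big)n_k+o(1).
\end{equation}

\step3 \emph{The calls.} For each remaining producer let $\xi^i=\sigma\sup_{u\le s_k}|W^i_{t_k+u}-W^i_{t_k}|$. By Chebyshev's inequality and \eqref{eq:ind},
\[
\frac1N\sum_i\xi^i\le Cn_kR_k^{1/4}+o(1)\le C\nu^{3/2}g_kR_k^{1/2}=\omega R_k.
\]
We have $|e^{-rt_k}-a_k^-|\le C\sqrt{R_k}$. If $i$ is called at time $t$, then \eqref{eq:promise} gives $\nu g_kX^i_t\le C\sqrt{R_k}\,\xi^i$. Hence
\[
\frac1N\sum_{i\text{ called}}(X^i_{t_k}+\xi^i)\le\frac{C\sqrt{R_k}}{\nu g_k}\cdot\frac1N\sum_i\xi^i\le C\nu^{1/2}R_k.
\]
So the called producers hold and sell at most $N\omega R_k$ in total. The producers that neither win nor are called hold $N(\frac45+\omega)R_k$ throughout. In particular $S_t\geq(\frac45-\omega)R_k$.

\step4 \emph{The length of the round.} Let $\mathcal D_t=a_k^+-\Lambda_t$, so that $\mathcal D_{t_k}=3g_k$. The queue is empty for a total time of at most $N^{-1/2}$, and $\dot{\mathcal D}\le r$ during that time.

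When a producer with promised price $a\le a_k^+$ is served, we have $0\le h(S_t)-z_t\le C(a-\Lambda_t)$. By \eqref{eq:Lambda} and \eqref{eq:asym}, $0\le\dot{\mathcal D}\le C\mathcal D/s_k$. Gronwall's inequality gives $\mathcal D\le Cg_k$. By \eqref{eq:ind}, it follows that
\[
z_t=(1+\omega)h(S_t)\quad\text{whenever someone is served.}
\]
This is the bound needed in Step 1. If the round lasted until $t_k+s_k$, then $S$ would fall by more than $R_k/2$, contradicting Step 3. So $t_{k+1}\le t_k+s_k$, and
\begin{equation}\label{eq:Rk}
R_{k+1}=\Big(\frac45+\omega\Big)R_k.
\end{equation}

\step5 \emph{The new margin.} While a winner is served, $h(S_t)-z_t=(1+\omega)e^{rt}\mathcal D_t/\alpha$. Then \eqref{eq:Lambda} and \eqref{eq:asym} give
\[
\frac{\mathrm d}{\mathrm dt}\log\mathcal D_t=(1+\omega)\frac r{\alpha h(S_t)}=(1+\omega)\frac{z_t}{2S_t}=-\frac{1+\omega}2\,\frac{\mathrm d}{\mathrm dt}\log S_t.
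\]
By Step 3, called producers are served for a total time of $\omega s_k$. During that time $\log\mathcal D$ and $\log S$ change by $\omega$. While the queue is empty they change by $o(1)$. Therefore $\mathcal D_{t_{k+1}}=3g_k(\frac54)^{1/2}(1+\omega)$, and
\begin{equation}\label{eq:gk}
g_{k+1}=\mathcal D_{t_{k+1}}-\frac52g_k=\Big(\frac{3\sqrt5-5}2+\omega\Big)g_k.
\end{equation}
Now
\[
(4/5)^{3/4}<0.85<\frac{3\sqrt5-5}2<0.86<(4/5)^{1/2}.
\]
For small $\mu$, it follows from \eqref{eq:nk}, \eqref{eq:Rk} and \eqref{eq:gk} that \eqref{eq:ind} holds with $k+1$ in place of $k$. This closes the induction.

Since $z_t>0$ while winners are served, $a_K^+<1$, and so $a^i_\zeta\le1$. Finally, a remaining producer wins each draw with conditional probability at least $1/6$, and a winner is exhausted by the end of the round. This proves the last assertion.
\end{proof}

\subsection{Proof of Theorem \ref{thm:wars}}

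Fix $\mu$ as in Lemma \ref{lem:play}. If all comply, then $0\le Q_t\le\eta$ at all times. Before $\zeta$, a producer sells only at the discounted price $a^i=Z^i$. Its expected profit before $\zeta$ is therefore $U^i_0-\E U^i_\zeta$, and its profit after $\zeta$ is nonnegative. By Lemma \ref{lem:play} and the Cauchy--Schwarz inequality,
\[
J^i\geq U^i_0-C(5/6)^{K/2}-o(1),
\]
where $C$ does not depend on $K$. By Lemma \ref{lem:dev}, the regret is at most $C(5/6)^{K/2}+o(1)$. Letting $K=K_N\to\infty$ slowly enough, we obtain an equilibrium sequence with
\[
\liminf_{N\to\infty}\frac1N\sum_iJ^i\geq\lim_{N\to\infty}\frac1N\sum_iU^i_0=R_0\ell(R_0)+\mu g_1.
\]
The outputs are bounded, so along a subsequence converging to $Q^*$ the mean profit would tend to $R_0\ell(R_0)$. Hence there is no such subsequence. \qed

\appendix

\section{Proof of the result from Section \ref{sec:prelim}}\label{ap}

\begin{proof}[Proof of Lemma \ref{lem:punish}]
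Let $T'=T-r^{-1}\log\ell(R_0+1)$, and work on the event $\Omega_N$ for the horizon $T'$. For large $N$ we have $\bar X_\zeta\le R_0+1$. So for $t\geq T'$,
\[
e^{-rt}p_t\le e^{-rT'}\le e^{-r\zeta}\ell(\bar X_\zeta).
\]

For $t\in[\zeta,T']$, the rivals' output differs from $h(\bar X_{\fl t})$ by at most
\[
h(b_N)+\frac{\eta(L+\log N)}{Nb_N}=o(1).
\]
The deviator's total production changes $\bar X$ by $o(1)$. It follows that $\bar X_t-\bar X_{\fl t}=o(1)$, and that
\[
\bar X_t=\bar X_\zeta-\int_\zeta^th(\bar X_s)\dd s+e_t,\qquad \epsilon:=\sup_{\zeta\le t\le T'}|e_t|=o(1).
\]
Let $y$ solve $\dot y=-h(y)$ with $y(\zeta)=\bar X_\zeta$. The function $\bar X-e-y$ vanishes at $\zeta$ and has derivative $h(y)-h(\bar X)$. Since $h$ is increasing, its absolute value cannot grow while it exceeds $\epsilon$. Hence $|\bar X_t-y(t)|\le2\epsilon$.

The rivals' output is therefore $h(y(t))+o(1)$, and production by $i$ only lowers the price. By \eqref{eq:ell}, $e^{-rt}\ell(y(t))$ is nonincreasing. Thus, on $\Omega_N$,
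\[
e^{-rt}p_t\le e^{-r\zeta}\ell(\bar X_\zeta)+o(1)\qquad\forall t\geq\zeta.
\]
Multiply by $q^i_t$, integrate, and use \eqref{eq:total}. The complement of $\Omega_N$ contributes at most $o(1)$.
\end{proof}

\end{document}
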